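\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{xcolor}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\tfrac1n\Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Odd triangulations of the square]{Odd triangulations of the square with doubly exponentially small area differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Monsky's theorem, a square has no dissection into an odd number $n$ of triangles of equal area, and G.~M.~Ziegler asked how small the differences of the areas can be. We show that the answer is $2^{-2^{\Theta(n)}}$, for arbitrary dissections as well as for vertex-to-vertex ones. As an application we obtain a doubly exponential upper bound for every polygon and for every polytope of higher dimension.
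\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

One straight cut splits a square into two triangles of the same area, and every even number of such triangles is just as easy to get. Odd numbers are a different matter. Answering a question of Richman and Thomas, Monsky \cite{m1} proved with the help of $2$-adic valuations that they never occur. An account of the theory that grew out of this result can be found in \cite[Chapter~5]{ss}. The proof rules out equal areas, but it does not tell how near to equality one can come.

Call the difference between the largest and the smallest area in a dissection its \emph{range}, and let $\Delta(n)$ be the infimum of the ranges of all dissections of the unit square into $n$ triangles. The following problem was posed by Ziegler \cite{z}, see also \cite{ma}.

\begin{quest}\label{quest:1}
How fast does $\Delta(n)$ tend to zero as $n$ runs through the odd numbers? What is the answer if only triangulations, that is, vertex-to-vertex dissections, are admitted?
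\end{quest}

It is easy to achieve the range $O(n^{-2})$. Schulze \cite{s} found a sequence of odd triangulations with range $O(n^{-3})$. Labb\'e, Rote and Ziegler \cite{lrz} proved that
\begin{equation}\label{eq:lrz}
2^{-2^{O(n)}} \le \Delta(n) \le 2^{-\Omega(\log^2 n)} \qquad (n \text{ odd}).
\end{equation}
Their lower bound combines Monsky's theorem with a gap theorem from real algebraic geometry. Their upper bound comes from the Thue--Morse sequence and does not apply to triangulations. As far as we know, neither \eqref{eq:lrz} nor Schulze's bound for triangulations has been improved since. Our main result shows that the truth lies at the lower end of \eqref{eq:lrz}. Let $\varphi=\frac{1+\sqrt5}{2}$.

\begin{thm}\label{thm:square}
For every $n\ge 49$, the unit square has a triangulation into $n$ triangles such that $n-1$ of them have the same area and the range is less than
\[
2^{-\varphi^{\,n/21-2}}.
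\]
Consequently, $\Delta(n)=2^{-2^{\Theta(n)}}$ as $n\to\infty$ through the odd numbers, and the same holds if only triangulations are admitted.
\end{thm}

This answers both parts of Question~\ref{quest:1} up to the constant factor in the top exponent. The construction works for all trapezoids. In that setting Schulze \cite{s} had obtained arbitrarily fast decay along a sequence of values of $n$, but for specially chosen trapezoids.

\begin{thm}\label{thm:trapezoid}
Let $T$ be a trapezoid of unit area whose parallel sides are in the ratio $\lambda:(1-\lambda)$, where $0<\lambda\le\frac12$. If $2\lambda n\ge49$, then $T$ has a triangulation into $n$ triangles such that $n-1$ of them have the same area and the range is less than $2^{-\varphi^{\,2\lambda n/21-2}}$.
\end{thm}

Obstructions of Monsky's type are known for many other shapes. Suppose that $P$ is dissected into $n$ simplices of equal volume. If $P$ is a $d$-dimensional cube, then $d!$ divides $n$ (Mead \cite{me}). If $P$ is a regular $m$-gon with $m\ge5$, then $m$ divides $n$ (Kasimatis \cite{k}). If $P$ is a centrally symmetric convex polygon, then $n$ is even (Monsky \cite{m2}; see \cite{kr} for recent work on a more general conjecture of Stein). So let $\Delta_P(n)$ be the infimum of the ranges of volumes over all dissections of $P$ into $n$ simplices.

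\begin{quest}\label{quest:2}
How small is $\Delta_P(n)$ for an arbitrary polygon or polytope $P$?
\end{quest}

It turns out that the doubly exponential rate needs neither parallel sides nor convexity. By a \emph{polyhedron} we mean a finite union of $d$-simplices in $\R^d$ whose interior is connected. It is called \emph{algebraic} if the vertices of these simplices can be chosen with algebraic coordinates.

\begin{thm}\label{thm:polyhedra}
Let $P\subseteq\R^d$ be a polyhedron, $d\ge2$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $\Delta_P(n)\le2^{-2^{cn}}$ for all sufficiently large $n$.
\item[(b)] If $P$ is algebraic, there is $C>0$ such that $\Delta_P(n)\ge2^{-2^{Cn}}$ whenever $P$ has no dissection into $n$ simplices of equal volume.
\end{enumerate}
\end{thm}

Together with the three results just quoted this gives the following.

\begin{cor}
We have $\Delta_P(n)=2^{-2^{\Theta(n)}}$ as $n\to\infty$ in each of these cases:
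\begin{enumerate}
\item[(a)] $P=[0,1]^d$ with $d\ge2$, and $d!\nmid n$;
\item[(b)] $P$ is a regular $m$-gon with $m\ge5$, and $m\nmid n$;
\item[(c)] $P$ is an algebraic centrally symmetric convex polygon, and $n$ is odd.
\end{enumerate}
\end{cor}

The method comes from work of Frettl\"oh and Richter \cite{fr1,fr2} on a different problem, namely tilings of the plane by mutually incongruent tiles. They displace one vertex in a periodic tiling of a strip by two layers of triangles, let the prescribed areas dictate all further vertices, and control the resulting recursion. The perturbation dies out along the strip, but leaves a horizontal shift behind. We use this shift to gain the half unit of length that an odd triangulation of the square requires. Our second addition is a choice of unequal areas for which the perturbation dies out doubly exponentially fast.

Theorems~\ref{thm:square} and~\ref{thm:trapezoid} are proved in Section~\ref{sec:strip}. In Section~\ref{sec:polyhedra} we deduce Theorem~\ref{thm:polyhedra}(a) from Theorem~\ref{thm:trapezoid} by means of subdivisions with adjustable volumes. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:polyhedra}(b), which follows the idea behind the lower bound in \cite{lrz}.

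\subsection{Notation}

A \emph{dissection} of a set $K\subseteq\R^d$ is a finite family of compact sets with pairwise disjoint interiors whose union is $K$. A dissection of a polygon into triangles is \emph{vertex-to-vertex}, or a \emph{triangulation}, if any two of the triangles are disjoint or meet in a common vertex or in a common edge. As in \cite{lrz}, vertices may lie on the sides of the polygon. Parallelograms count as trapezoids.

We write $\conv$, $\cl$ and $\vol$ for convex hull, closure and volume. The signed area of a plane triangle is $[X,Y,Z]=\frac12\det(Y-X,Z-X)$. The Fibonacci numbers are $f_1=f_2=1$, $f_{k+2}=f_{k+1}+f_k$. They satisfy $f_{k+1}\ge\varphi^{k-1}$.

\section{Vertex-to-vertex dissections of trapezoids into triangles of almost equal area}\label{sec:strip}

We work in the half-strip $S=[0,\infty)\times[-1,1]$. Cut it into trapezoids whose parallel sides have lengths $15$ and $6$, the longer side being alternately on the upper and on the lower boundary. Cut each trapezoid into four triangles of areas $5$, $4$, $8$ and $4$ as in Figure~\ref{fig:strip}. Now push the vertex $M_0=(0,\frac13)$ slightly up or down, and insist that all triangles keep their areas. This determines the other vertices one after another.

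\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=.48,yscale=1.5]
\fill[lightgray] (21,.3333)--(24,-1)--(21,1)--cycle;
\draw (25,1)--(0,1)--(0,-1)--(25,-1);
\draw (0,.3333)--(15,1)--(6,-1)--cycle
      (0,.3333)--(9,-.3333)--(21,.3333)
      (9,-.3333)--(21,1)--(21,-1)--cycle;
\draw[dashed] (21,.3333)--(24,-1)--(21,1);
\draw (0,1) node[above] {$A_0$} (15,1) node[above] {$A_1$} (21,1) node[above] {$A_2$}
      (0,-1) node[below] {$B_0$} (6,-1) node[below] {$B_1$} (21,-1) node[below] {$B_2$}
      (24,-1) node[below] {$B'$}
      (0,.3333) node[left] {$M_0$} (9.3,-.52) node {$M_1$} (20.3,.1) node {$M_2$};
\draw (4,.76) node {$5$} (2,-.56) node {$4$} (8,.3) node {$8$} (5,-.36) node {$4$}
      (12,-.78) node {$5$} (15.5,.7) node {$4$} (17,-.33) node {$8$} (18.5,.45) node {$4$}
      (21.9,-.62) node {$2$};
\end{tikzpicture}
\end{center}
\caption{The first two steps in the undistorted case. Numbers are areas. The two triangles with dashed edges are those added in Lemma~\ref{lem:closing} for $k=2$; the grey one is the exceptional triangle.\label{fig:strip}}
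\end{figure}

The proof goes as follows. We derive a recursion for the distortion and show that the distortion after a step is essentially the product of the two preceding ones (Lemma~\ref{lem:decay}). Each step can be refined into $21$ triangles of unit area (Lemma~\ref{lem:refine}). After an even number of steps we close the figure up to a trapezoid, at the cost of one triangle whose area is not exactly $1$ (Lemma~\ref{lem:closing}). As $M_0$ varies, the length of the upper side of this trapezoid sweeps out an interval of length at least $1$ (Lemma~\ref{lem:shift}). Hence every prescribed shape is reached by appending further triangles of unit area.

A \emph{front} is a broken line $AMB$ with $A=(a,1)$, $B=(b,-1)$ and $M=(x,y)$, where $|y|<1$. It meets each horizontal line at a height in $[-1,1]$ exactly once, so it makes sense to speak of points to its left or right. We have
\begin{equation}\label{eq:bend}
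[M,B,A]=a\,\frac{1+y}{2}+b\,\frac{1-y}{2}-x,
\end{equation}
and this number is positive if and only if $M$ lies to the left of the segment $AB$.

We shall construct fronts $A_kM_kB_k$, $k\ge0$, with $A_k=(a_k,1)$, $B_k=(b_k,-1)$ and $M_k=(x_k,y_k)$. Their distortion is measured by the numbers $u_k$ and $v_k$ defined by
\[
y_k=(-1)^k\,\frac{1+2u_k}{3},\qquad [M_k,B_k,A_k]=12v_k .
\]
We start with $a_0=b_0=x_0=0$. Thus $v_0=0$, and $u_0$ is our parameter.

Let $k$ be even. The distances of $M_k$ from the upper and from the lower boundary are $\frac23(1-u_k)$ and $\frac23(2+u_k)$. We put
\begin{equation}\label{eq:ab}
a_{k+1}=a_k+\frac{15}{1-u_k},\qquad b_{k+1}=b_k+\frac{12}{2+u_k}.
\end{equation}
Then the triangles $M_kA_{k+1}A_k$ and $M_kB_kB_{k+1}$ have areas $5$ and $4$. By \eqref{eq:bend},
\begin{equation}\label{eq:s}
s_k:=[M_k,B_{k+1},A_{k+1}]=12v_k+5\,\frac{2+u_k}{1-u_k}+4\,\frac{1-u_k}{2+u_k}.
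\end{equation}
Next we put
\begin{equation}\label{eq:M}
M_{k+1}=M_k+\frac{4}{s_k}(A_{k+1}-M_k)+\frac{8}{s_k}(B_{k+1}-M_k).
\end{equation}
This gives
\[
[M_k,M_{k+1},A_{k+1}]=8,\qquad [M_k,B_{k+1},M_{k+1}]=4,\qquad [M_{k+1},B_{k+1},A_{k+1}]=s_k-12.
\]
In particular, $s_k=12(1+v_{k+1})$. The second coordinate of \eqref{eq:M} reads
\begin{equation}\label{eq:y}
y_{k+1}+\frac13=\Big(1-\frac{12}{s_k}\Big)\Big(y_k+\frac13\Big).
\end{equation}
The triangles of areas $5,4,8,4$ just described are the \emph{triangles of step $k$}.

For odd $k$ we do the same with the roles of the upper and the lower boundary exchanged. Since \eqref{eq:bend} is invariant under $(a,b,y)\mapsto(b,a,-y)$, the effect on $(u_k,v_k)$ does not depend on the parity of $k$. From \eqref{eq:s} and \eqref{eq:y} we obtain, for all $k\ge0$,
\begin{align}
v_{k+1}&=v_k+u_k+r(u_k),\qquad\text{where}\quad r(u)=\frac{5u^2}{4(1-u)}+\frac{u^2}{4(2+u)},\label{eq:v}\\
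u_{k+1}&=-\frac{(1+u_k)\,v_{k+1}}{1+v_{k+1}}.\label{eq:u}
\end{align}
The construction can be continued as long as $|u_k|<1$ and $s_k=12(1+v_{k+1})>0$. The first lemma shows that it never stops.

\begin{lem}\label{lem:decay}
Let $|u_0|\le\frac1{20}$ and $v_0=0$. Then \eqref{eq:v} and \eqref{eq:u} define $u_k$ and $v_k$ for all $k\ge0$ as continuous functions of $u_0$, and
\begin{equation}\label{eq:decay}
|u_k|,\,|v_k|\le\varepsilon_k:=4^{-1-f_{k+1}}.
\end{equation}
\end{lem}

\begin{proof}
The sequence $(\varepsilon_k)$ is non-increasing, with $\varepsilon_0=\varepsilon_1=\frac1{16}$, $\varepsilon_2=\frac1{64}$ and $\varepsilon_{k+2}=4\varepsilon_k\varepsilon_{k+1}$. Moreover,
\begin{equation}\label{eq:r}
0\le r(u)\le\Big(\frac43+\frac4{31}\Big)u^2\le\frac32u^2\qquad\text{for } |u|\le\frac1{16}.
\end{equation}

Base cases: The claim is clear for $k=0$. For $k=1$ we have
\[
|v_1|\le\frac1{20}+\frac{3}{800}=\frac{43}{800}<\frac1{16},\qquad |u_1|\le\frac{21}{20}\cdot\frac{43}{757}<\frac1{16}.
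\]

Induction step: Suppose that \eqref{eq:decay} holds for $k$ and $k+1$. When \eqref{eq:u} is inserted into the sum $v_{k+1}+u_{k+1}$, the linear terms cancel, and \eqref{eq:v} becomes
\begin{equation}\label{eq:key}
v_{k+2}=\frac{v_{k+1}(v_{k+1}-u_k)}{1+v_{k+1}}+r(u_{k+1}).
\end{equation}
Therefore
\[
|v_{k+2}|\stackrel{\eqref{eq:r}}{\le}\frac{16}{15}\,\varepsilon_{k+1}\cdot2\varepsilon_k+\frac32\,\varepsilon_{k+1}^2\le\frac{109}{30}\,\varepsilon_k\varepsilon_{k+1}<\varepsilon_{k+2}\le\frac1{64}
\]
and
\[
|u_{k+2}|\stackrel{\eqref{eq:u}}{\le}\frac{17}{16}\cdot\frac{64}{63}\cdot\frac{109}{30}\,\varepsilon_k\varepsilon_{k+1}=\frac{3706}{945}\,\varepsilon_k\varepsilon_{k+1}<\varepsilon_{k+2}.
\]
This proves \eqref{eq:decay}. No denominator in the recursion vanishes, whence the continuity.
\end{proof}

\begin{rem}
The counterpart of \eqref{eq:y} in \cite{fr1,fr2} is the equation $y_{i+1}=(1-\frac2{h_i})y_i$. For the parameters used there, the factor $1-\frac{2}{h_i}$ tends to a non-zero limit. Here the factor $1-\frac{12}{s_k}$ is itself as small as the distortion. The areas are found as follows. Replace $5,4,8,4$ by $p,q,\frac23t,\frac13t$. The undistorted fronts are straight if $2p+\frac12q=t$, and the cancellation in \eqref{eq:key} takes place if $3p-\frac34q=t$. These two conditions give $p:q:t=5:4:12$.
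\end{rem}

For the rest of this section let $|u_0|\le\frac1{20}$.

\begin{lem}\label{lem:refine}
For every $k\ge1$, the part of $S$ to the left of the front $A_kM_kB_k$ has a triangulation into $21k$ triangles of unit area in which $A_kM_k$ and $M_kB_k$ are edges.
\end{lem}

\begin{proof}
First we check that the triangles of steps $0,\ldots,k-1$ form a triangulation of that region. In step $j$, the two triangles with a base on the boundary of $S$ are attached along the complete edges $A_jM_j$ and $M_jB_j$. They advance the front to $A_{j+1}M_jB_{j+1}$. Since $s_j>0$, the part of $S$ to the right of this front is the intersection of $S$ with the convex cone at $M_j$ spanned by $A_{j+1}-M_j$ and $B_{j+1}-M_j$. By \eqref{eq:M} and \eqref{eq:decay}, the point $M_{j+1}$ is interior to this intersection. So the front $A_{j+1}M_{j+1}B_{j+1}$ lies strictly further to the right, except for its endpoints. The two fronts bound a quadrangle, which the diagonal $M_jM_{j+1}$ splits into the other two triangles of step $j$. These are again attached along complete edges.

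Now we refine each step, see Figure~\ref{fig:refine}. The two triangles with a base on the boundary of $S$ are cut into $5$ and $4$ triangles of unit area by dividing their bases evenly. Let $X_0=M_j,X_1,X_2,X_3,X_4=M_{j+1}$ be equally spaced on $M_jM_{j+1}$, and join these points to $A_{j+1}$ and to $B_{j+1}$. On one side this produces four triangles of unit area. On the other side it produces four triangles of area $2$ with a common apex $Y\in\{A_{j+1},B_{j+1}\}$. Join the midpoint of $YX_1$ to $X_0$ and $X_2$, and join the midpoint of $YX_3$ to $X_2$ and $X_4$. Now all $21$ triangles have unit area. Every edge that has been subdivided either lies on the boundary of $S$ or has been subdivided in the same way from both sides. No edge of a front has been subdivided.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=.65,yscale=2]
\draw[thick] (0,1)--(15,1)--(6,-1)--(0,-1)--cycle
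      (15,1)--(0,.3333)--(6,-1) (0,.3333)--(9,-.3333);
\foreach \x in {3,6,9,12} \draw (0,.3333)--(\x,1);
\foreach \x in {1.5,3,4.5} \draw (0,.3333)--(\x,-1);
\draw (15,1)--(2.25,.1667)--(6,-1) (15,1)--(4.5,0)--(6,-1) (15,1)--(6.75,-.1667)--(6,-1);
\draw (0,.3333)--(8.625,.5833)--(4.5,0)--(10.875,.4167)--(9,-.3333);
\draw (0,.3333) node[left] {$M_j$} (9,-.3333) node[below right] {$M_{j+1}$} (15,1) node[right] {$Y$};
\end{tikzpicture}
\end{center}
\caption{One step, refined into $21$ triangles of unit area.\label{fig:refine}}
\end{figure}

\begin{lem}\label{lem:closing}
Let $k\ge2$ be even, and put
\[
B'=\Big(b_k+\frac{6}{2+u_k},-1\Big),\qquad e_k=12v_k-\frac{3u_k}{2+u_k}.
\]
Then $|e_k|\le14\varepsilon_k<\frac14$, and the trapezoid $B_0B'A_kA_0$ has a triangulation into $21k+2$ triangles of unit area and one triangle of area $1+e_k$. The side $A_kB'$ is an edge of this triangulation.
\end{lem}

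\begin{proof}
The estimate follows from \eqref{eq:decay}. To the triangulation of Lemma~\ref{lem:refine} we add the triangle $M_kB_kB'$. It has area $2$, and we halve it by joining $M_k$ to the midpoint of $B_kB'$. By \eqref{eq:bend},
\[
[M_k,B',A_k]=12v_k+2\,\frac{1-u_k}{2+u_k}=1+e_k>0.
\]
Hence $M_k$ lies to the left of $A_kB'$, and the triangle $M_kB'A_k$ completes the trapezoid.
\end{proof}

Although the distortion disappears quickly, it has a lasting effect on the position of $A_k$. For even $k$ let $\alpha_k=a_k-\frac{21}2k$ be the deviation of $a_k$ from its undistorted value.

\begin{lem}\label{lem:shift}
Let $k\ge2$ be even and let $0<\lambda\le\frac12$. As $u_0$ runs through $[-\frac1{20},\frac1{20}]$, the number $\alpha_k-\lambda e_k$ attains every value in $[-\frac12,\frac12]$.
\end{lem}

\begin{proof}
By \eqref{eq:ab} and its counterpart for odd steps,
\begin{equation}\label{eq:alpha}
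\alpha_k=\sum_{\substack{0\le j<k\\ j\text{ even}}}\frac{15u_j}{1-u_j}+\sum_{\substack{0\le j<k\\ j\text{ odd}}}\frac{-6u_j}{2+u_j}.
\end{equation}
Let $u_0=\pm\frac1{20}$. The term with $j=0$ has the sign of $u_0$ and absolute value at least $\frac57$. By \eqref{eq:v} and \eqref{eq:r}, $v_1$ has the sign of $u_0$ and $|v_1|\ge\frac{37}{800}$. So $u_1$ has the opposite sign and
\[
|u_1|\ge\frac{19}{20}\cdot\frac{37}{837}>\frac1{25}.
\]
Thus the term with $j=1$ has the sign of $u_0$, too, and its absolute value exceeds $\frac6{51}>\frac19$.

For $2\le j<k$, the $j$-th term has absolute value at most $15\cdot\frac{64}{63}\varepsilon_j=\frac{320}{21}\varepsilon_j$. Also $|\lambda e_k|\le\frac{320}{21}\varepsilon_k$. Since $\varepsilon_{j+1}\le\frac14\varepsilon_j$ for $j\ge2$, these contributions add up to at most
\[
\frac{320}{21}\sum_{j\ge2}\varepsilon_j\le\frac{320}{21}\cdot\frac1{48}=\frac{20}{63}.
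\]
Now $\frac57+\frac19-\frac{20}{63}=\frac{32}{63}>\frac12$. Hence $\alpha_k-\lambda e_k$ is larger than $\frac12$ for $u_0=\frac1{20}$ and smaller than $-\frac12$ for $u_0=-\frac1{20}$. The intermediate value theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trapezoid}]
Let $k$ be the largest even integer with $21k\le2\lambda n-7$. Then $k\ge2$ and $k>\frac{2\lambda n}{21}-\frac73$. Choose an integer $i$ with $|\lambda n-\frac{21}2k-i|\le\frac12$, and put $j=n-21k-3-i$. We have $i\ge3$ and
\[
j\ge(1-\lambda)n-\frac{21}2k-\frac72\ge\lambda n-\frac{21}2k-\frac72\ge0.
\]
By Lemma~\ref{lem:shift} we can fix $u_0$ such that $\alpha_k-\lambda e_k=\lambda n-\frac{21}2k-i$, that is,
\begin{equation}\label{eq:ratio}
a_k+i=\lambda(n+e_k).
\end{equation}
Take the triangulation of Lemma~\ref{lem:closing}. Append $i$ triangles with apex $B'$ and consecutive bases of length $1$ on the upper boundary of $S$. Then append $j$ triangles with apex $(a_k+i,1)$ and consecutive bases of length $1$ on the lower boundary. The result is a triangulation of a trapezoid $T'$ into $n-1$ triangles of area $1$ and one triangle of area $1+e_k$.

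Since $T'$ has height $2$, its area $n+e_k$ is the sum of the lengths of its parallel sides. By \eqref{eq:ratio}, these are in the ratio $\lambda:(1-\lambda)$. Therefore an affine map takes $T'$ to $T$. It divides all areas by $n+e_k$, so that the range of the image is
\[
\frac{|e_k|}{n+e_k}\le\frac{14\varepsilon_k}{48}<2^{-2f_{k+1}}.
\]
Finally, $2>\varphi^{4/3}$ gives $2f_{k+1}\ge2\varphi^{k-1}>\varphi^{k+1/3}>\varphi^{2\lambda n/21-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
The first claim is the case $\lambda=\frac12$ of Theorem~\ref{thm:trapezoid}. The matching lower bound for odd $n$ is the left inequality in \eqref{eq:lrz}, which holds for all dissections. It also follows from Monsky's theorem and Theorem~\ref{thm:polyhedra}(b).
\end{proof}

\section{Dissections of polyhedra into simplices of almost equal volume}\label{sec:polyhedra}

We want to cut a polyhedron of unit volume into a bounded number of pieces whose volumes are multiples of $\frac1n$, each piece being a simplex or an iterated pyramid over a trapezoid. The pieces depend on $n$, and they must not degenerate as $n$ grows. We keep track of this by working with sequences, which need only be defined for large $n$.

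A sequence $(K_n)$ of subsets of $\R^d$ is \emph{integral} if $\vol(K_n)\in\Zn$. An integral sequence is \emph{good} if there is $c>0$ such that, for all large $n$, the set $K_n$ can be dissected into exactly $n\vol(K_n)$ simplices whose volumes differ from $\frac1n$ by at most $2^{-2^{cn}}$. A sequence of $d$-simplices, or of trapezoids, is \emph{convergent} if the vertices converge to the vertices of a non-degenerate $d$-simplex, or trapezoid, respectively. We note three facts.

\begin{enumerate}
\item[(G1)] If the sets $K_n$ are dissected into a fixed number of pieces, each forming a good sequence, then $(K_n)$ is good.
\item[(G2)] Every integral sequence of simplices is good. (Divide one edge evenly.)
\item[(G3)] Every integral convergent sequence of trapezoids $T_n\subseteq\R^2$ is good.
\end{enumerate}

For (G3), apply Theorem~\ref{thm:trapezoid} after scaling, with $n\area(T_n)$ triangles. This number grows linearly in $n$, the parameter $\lambda$ stays away from $0$, and the mean area of the triangles is $\frac1n$.

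Several times we shall round a volume to a nearest element of $\Zn$ and then solve an explicit equation for a parameter of the construction. Rounding changes the volume by less than $\frac1n$, so the limit of the parameter will not be affected.

The first lemma lets two simplices in special position exchange volume.

\begin{lem}\label{lem:pair}
Let $T_n^\pm=\conv\{o_n,p_n^\pm,q_n^\pm\}$ be two triangles in a common plane $E_n\subseteq\R^d$. Suppose that $p_n^+$ and $p_n^-$ lie on a common ray from $o_n$, and that $q_n^+$ and $q_n^-$ lie on opposite sides of the line containing this ray. Let $W_n$ be a set of $d-2$ points such that $D_n^\pm=\conv(T_n^\pm\cup W_n)$ are convergent sequences of $d$-simplices. If $(D_n^+\cup D_n^-)$ is integral, then it is good.
\end{lem}

\begin{proof}
For convex $X\subseteq E_n$, the set $\conv(X\cup W_n)$ has volume $\kappa_n\area(X)$, where $\kappa_n$ does not depend on $X$ and tends to a positive limit. Joining with $W_n$ turns every dissection of $T_n^+\cup T_n^-$ into triangles into a dissection of $D_n^+\cup D_n^-$ into simplices. After scaling $E_n$ by $\sqrt{\kappa_n}$, it therefore suffices to treat the case $d=2$. We use Cartesian coordinates in which $o_n$ is the origin, the points $p_n^\pm$ lie on the positive $x$-axis, and $q_n^+$ lies in the upper half-plane.

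Let $T^\pm$ be the limit triangles, and let $\varrho>0$ be the length of the shorter one of their bases on the $x$-axis. Fix $h>0$ so small that the points $(\frac\varrho3,\pm h)$ and $(\frac{2\varrho}3,\pm h)$ are interior to $T^\pm$. If $H_n^\pm$ is the height of $T_n^\pm$, the line $y=\pm h_n^\pm$ cuts off from $T_n^\pm$ a triangle of area $(1-h_n^\pm/H_n^\pm)^2\area(T_n^\pm)$. Choose $h_n^\pm\to h$ such that these two areas are in $\Zn$. Two trapezoids $Z_n^\pm$ remain, see Figure~\ref{fig:pair}.

For $(s,t)$ close to $(\frac\varrho3,0)$ and large $n$, the line $x=s+ty$ crosses both parallel sides of $Z_n^+$ and of $Z_n^-$. The parts of $Z_n^\pm$ to its left have areas
\[
\gamma_n^\pm+h_n^\pm\,s\pm\tfrac12(h_n^\pm)^2\,t,
\]
with constants $\gamma_n^\pm$. This affine function of $(s,t)$ has a linear part that converges to a matrix of determinant $-h^3\ne0$. Hence some $(s,t)=(\frac\varrho3,0)+O(\frac1n)$ puts both areas into $\Zn$. In the same way we find a second line, converging to $x=\frac{2\varrho}3$, such that the parts of $Z_n^\pm$ to its right have areas in $\Zn$.

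The part of $Z_n^+\cup Z_n^-$ between the two lines is a single trapezoid. Its area is in $\Zn$, because this holds for the total area and for the other six pieces. We have obtained two integral sequences of triangles and five integral convergent sequences of trapezoids. Now (G1)--(G3) apply.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1,yscale=.75]
\fill[lightgray] (1.6,-.8)--(1.75,.8)--(3.3,.8)--(3.4,-.8)--cycle;
\draw[thick] (0,0)--(2,3)--(6,0)--(5,0)--(3,-2.5)--cycle;
\draw (.533,.8)--(4.933,.8) (.96,-.8)--(4.36,-.8)
      (1.6,-.8)--(1.75,.8) (3.4,-.8)--(3.3,.8)
      (0,0)--(1.675,0) (3.35,0)--(5,0);
\draw[dotted] (1.675,0)--(3.35,0);
\draw (0,0) node[left] {$o_n$} (6,0) node[right] {$p_n^+$} (5,0) node[below right] {$p_n^-$}
      (2,3) node[above] {$q_n^+$} (3,-2.5) node[below] {$q_n^-$};
\end{tikzpicture}
\end{center}
\caption{Two triangles, dissected into two triangles and five trapezoids with areas in $\Zn$.\label{fig:pair}}
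\end{figure}

In the plane, any two triangles on opposite sides of a common edge are in the position required by Lemma~\ref{lem:pair}. In higher dimensions we reach that position by pushing vertices inwards.

\begin{lem}\label{lem:move}
Let $D_n=\conv\{z_n,w_{n,1},\ldots,w_{n,d}\}$ be a convergent sequence of $d$-simplices, and let $2\le\ell\le d$. Suppose that $z_n'\in\conv\{z_n,w_{n,1},\ldots,w_{n,\ell}\}$ converges to a relatively interior point of the limit of this face. Put $D_n'=\conv\{z_n',w_{n,1},\ldots,w_{n,d}\}$. If $(\cl(D_n\setminus D_n'))$ is integral, then it is good.
\end{lem}

\begin{proof}
We suppress the index $n$ and use induction on $\ell$. For $\ell=2$, the set $\cl(D\setminus D')$ consists of the two simplices obtained by joining the triangles $zz'w_1$ and $zz'w_2$ with $\{w_3,\ldots,w_d\}$. Lemma~\ref{lem:pair} applies with $o=z$ and $p^+=p^-=z'$.

Let $\ell\ge3$. We can write
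\[
z'=\frac{z+\mu_1w_1+\cdots+\mu_\ell w_\ell}{1+\mu_1+\cdots+\mu_\ell},
\]
where all $\mu_i$ tend to positive limits. For $0<\theta<1$ put
\[
z''=\frac{z+\theta\mu_1w_1+\mu_2w_2+\cdots+\mu_{\ell-1}w_{\ell-1}}{\sigma},\qquad \sigma=1+\theta\mu_1+\mu_2+\cdots+\mu_{\ell-1}.
\]
The simplex $D''=\conv\{z'',w_1,\ldots,w_d\}$ has volume $\vol(D)/\sigma$. So we can choose $\theta=\theta_n\to\frac12$ such that $\vol(D)-\vol(D'')\in\Zn$. By the induction hypothesis, $\cl(D\setminus D'')$ forms a good sequence. The point $z'$ is a convex combination of $z''$, $w_1$ and $w_\ell$ with weights proportional to $\sigma$, $(1-\theta)\mu_1$ and $\mu_\ell$, and $\vol(D'')-\vol(D')\in\Zn$. By the case $\ell=2$, $\cl(D''\setminus D')$ forms a good sequence as well. Now use (G1).
\end{proof}

\begin{lem}\label{lem:bipyramid}
Let $F$ be a $(d-1)$-simplex, and let $D_n^\pm=\conv(F\cup\{z_n^\pm\})$ be convergent sequences of $d$-simplices on opposite sides of $F$. If $(D_n^+\cup D_n^-)$ is integral, then it is good.
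\end{lem}

\begin{proof}
For $d=2$ this is contained in Lemma~\ref{lem:pair}. Let $d\ge3$. Denote by $w_1,\ldots,w_d$ the vertices of $F$, by $g$ its centroid, and by $\nu$ its unit normal pointing towards $z_n^+$.

Fix $t>0$ such that $g\pm t\nu$ is interior to the limit of $D_n^\pm$. Put $q_n^\pm=g\pm t_n^\pm\nu$. The volume of $\conv(F\cup\{q_n^\pm\})$ is proportional to $t_n^\pm$, and we choose $t_n^\pm\to t$ such that it differs from $\vol(D_n^\pm)$ by an element of $\Zn$. By Lemma~\ref{lem:move} with $\ell=d$, replacing $z_n^\pm$ by $q_n^\pm$ removes a good sequence from $D_n^\pm$.

Next replace the vertex $w_1$ of $\conv(F\cup\{q_n^\pm\})$ by $p_n^\pm=w_2+\theta_n^\pm(g-w_2)$. This multiplies the volume by $\theta_n^\pm/d$. Choose $\theta_n^\pm\to\frac12$ such that the loss of volume is in $\Zn$. The points $p_n^\pm$ converge to a relatively interior point of $F$. By Lemma~\ref{lem:move} with $\ell=d-1\ge2$, we have again removed good sequences.

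What remains is an integral sequence. It consists of the two simplices that join the triangles $\conv\{w_2,p_n^\pm,q_n^\pm\}$ with $\{w_3,\ldots,w_d\}$. Both triangles lie in the plane through $w_2$, $g$ and $g+\nu$, and they satisfy the assumptions of Lemma~\ref{lem:pair} with $o_n=w_2$. So the remainder is good, and (G1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedra}(a)]
We may assume that $\vol(P)=1$. It suffices to show that the constant sequence $(P)$ is good. Write $P$ as the union of the $d$-simplices of a simplicial complex, and call two of them adjacent if they share a facet. The resulting graph is connected, because the interior of $P$ stays connected when the faces of dimension at most $d-2$ are removed. Fix a rooted spanning tree.

For every $d$-simplex $D$ of the complex and every facet $F$ of $D$ we choose a number $V_n(D,F)$ such that
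\begin{enumerate}
\item[(i)] $\sum_FV_n(D,F)=\vol(D)$ and $V_n(D,F)\to\vol(D)/(d+1)$,
\item[(ii)] $V_n(D,F)+V_n(D',F)\in\Zn$ if $F=D\cap D'$ corresponds to an edge of the tree,
\item[(iii)] $V_n(D,F)\in\Zn$ for all other pairs $(D,F)$.
\end{enumerate}
To do so we proceed from the leaves to the root. In a simplex $D$ we single out the facet leading to its parent, or an arbitrary facet if $D$ is the root. For each of the other $d$ facets, (ii) or (iii) prescribes a residue class modulo $\frac1n$, and we pick a representative within $\frac1n$ of $\vol(D)/(d+1)$. The last number is given by the sum in (i). In the end all conditions in (ii) and (iii) hold, except possibly the one for the last facet of the root. That one holds as well, since all the numbers add up to $1\in\Zn$.

For large $n$, let $z_n(D)$ be the interior point of $D$ with barycentric coordinates $V_n(D,F)/\vol(D)$, so that $\conv(F\cup\{z_n(D)\})$ has volume $V_n(D,F)$. These simplices dissect $P$, and they are convergent by (i). Those from (iii) form good sequences by (G2). The pairs from (ii) form good sequences by Lemma~\ref{lem:bipyramid}. By (G1), the sequence $(P)$ is good.
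\end{proof}

\section{A lower bound for algebraic polyhedra}\label{sec:lower}

As in \cite{lrz}, the point is that a positive number defined by a small system of polynomial conditions cannot be too small. We use the following case of effective quantifier elimination \cite[Theorem~14.16]{bpr}.

\emph{Let $\Phi(\xi_1,\ldots,\xi_m,t)$ be a Boolean combination of sign conditions on integer polynomials of degree at most $\delta$, where $\delta\ge2$, whose coefficients have bit length at most $\tau$. Then the set $\{t\in\R\mid\exists\,\xi\in\R^m:\Phi(\xi,t)\}$ is described by a Boolean combination of sign conditions on finitely many integer polynomials in $t$ whose coefficients have bit length at most $\tau\delta^{O(m)}$.}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedra}(b)]
Since $P$ is the closure of its interior, $n$ simplices dissect $P$ if and only if they lie in $P$, have pairwise disjoint interiors, and have total volume $\vol(P)$. We may assume that such dissections exist, as otherwise $\Delta_P(n)=\infty$.

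Suppose that $P$ has no dissection into $n$ simplices of equal volume. Then $\Delta_P(n)>0$. Indeed, a sequence of dissections with ranges tending to $0$ would have a subsequence along which all vertices converge, and the limit simplices would dissect $P$ and have equal volumes.

Describe $n$ simplices by the $nd(d+1)$ coordinates of their vertices. Consider the conditions that one simplex is positively oriented and contained in $P$, that two simplices have disjoint interiors, and that a further variable $\omega$ equals $d!\vol(P)$. As $P$ is algebraic, the Tarski--Seidenberg theorem expresses each of them by a quantifier-free formula with integer coefficients. These formulas do not depend on $n$. We impose them on all simplices and all pairs of simplices. In addition we require
\[
\omega_1+\cdots+\omega_n=\omega\qquad\text{and}\qquad\omega_i-\omega_j\le d!\,t\quad\text{for all } i,j,
\]
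where $\omega_i$ stands for the determinant giving $d!$ times the volume of the $i$-th simplex.

Thus the set of all $t$ for which there is a dissection of range at most $t$ is defined by an existential formula with $nd(d+1)+1$ quantified variables, whose degrees and coefficients are bounded independently of $n$. By the result quoted above, this set is described by sign conditions on integer polynomials whose coefficients have absolute value at most $H=2^{2^{O(n)}}$. The set is a half-line with endpoint $\Delta_P(n)$. So $\Delta_P(n)$ is a root of one of these polynomials that does not vanish identically. Cauchy's bound for non-zero roots gives $\Delta_P(n)\ge\frac1{1+H}$.
\end{proof}

\begin{rem}
The interior of $P$ has to be connected in Theorem~\ref{thm:polyhedra}(a). If $P$ consists of two triangles of area $\frac12$ that meet only in a vertex, then every dissection into an odd number $n\ge3$ of triangles has range at least $\frac1{n-1}-\frac1{n+1}$.
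\end{rem}

\begin{rem}
The dissections of Section~\ref{sec:polyhedra} are in general not vertex-to-vertex, and we do not know whether Theorem~\ref{thm:polyhedra}(a) holds for triangulations of all polygons. For the square, Theorem~\ref{thm:square} shows that the lower limit of $\frac1n\log_2\log_2\frac1{\Delta(n)}$ over odd $n$ is at least $\frac1{21}\log_2\varphi>0.033$, and the upper limit is finite by \eqref{eq:lrz}. We leave open whether the two limits agree.
\end{rem}

\end{document}
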